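\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Symmetric hyperbolic viscous hydrodynamics]{Local well-posedness for first-order barotropic relativistic viscous hydrodynamics through a symmetric hyperbolic system}
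\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bemfica, Disconzi, and Graber proved that the causal first-order equations of a barotropic relativistic viscous fluid are locally well-posed in Sobolev spaces. We give a short proof of their theorem. An explicit energy identity, obtained by vector calculus in the rest frame of the fluid, shows that the equations are equivalent to a symmetric hyperbolic system in the sense of Friedrichs. The classical existence theorem for such systems then applies.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Viscous relativistic fluids arise in the modeling of heavy-ion collisions and of neutron star mergers. Equations for such fluids should be causal, should have stable equilibria, and should determine the evolution from initial data. The classical theories of Eckart and of Landau and Lifshitz fail these tests \cite{HL}. Bemfica, Disconzi, and Noronha \cite{BDN18,BDN19} and Kovtun \cite{Kovtun} found that the defects can be repaired without introducing new fields, by allowing more general first-derivative terms in the energy-momentum tensor. The result is now called the BDNK theory; see \cite{Disconzi} for a survey.

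For barotropic fluids, the Cauchy problem was studied in Gevrey classes in \cite{BDN19}. It was solved in Sobolev spaces by Bemfica, Disconzi, and Graber \cite{BDG}, following the treatment of conformal fluids in \cite{BDRS}. The proof in \cite{BDG} finds the eigenvalues and eigenvectors of a $30\times 30$ first-order symbol, derives energy estimates using pseudodifferential operators of limited smoothness, and carries out an iteration. It then recovers the original equations by approximation with Gevrey solutions, which come from Leray--Ohya theory.

The subject has developed considerably since then. A baryon current and gravity were included in \cite{BDN22}. Disconzi and Shao \cite{DS} streamlined the estimates and the iteration into a general theorem on diagonalizable systems whose distinct eigenvalues do not meet. This gives the shortest earlier route known to us, but it still requires the spectral analysis, a pseudodifferential symmetrizer, and a passage back to the second-order equations. Sroczinski \cite{Sroczinski} used symbolic symmetrizers and paradifferential calculus to construct global solutions near equilibrium; see also \cite{FS}. Patel et al.\ \cite{Patel} proved well-posedness and equivalence for two flux-conservative formulations, by means of a general theorem on reduction to strictly hyperbolic systems. Strong hyperbolicity for wider classes of constitutive relations is established in \cite{SA,SCHB}. The related theory of Freist\"uhler and Temple \cite{FT} is built to be symmetric hyperbolic as a second-order system, a requirement that is not imposed on the coefficients in \cite{BDG}.

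Our purpose is to prove the theorem of \cite{BDG}, for all the coefficients and data it admits, by elementary means. We write the equations as a first-order system with symmetric coefficient matrices and a positive definite matrix in front of the time derivative. We have not found such a form of these equations in the literature. The construction needs the roots of one quadratic polynomial and some vector calculus. No eigenvectors, frequency-dependent symmetrizers, or analytic or Gevrey approximations appear, and the only result we quote, apart from basic properties of Sobolev spaces, is the textbook theorem on quasilinear symmetric hyperbolic systems.

Several of the ideas have a history. Obtaining an energy from a hyperbolic multiplier of one order less is the method of Leray \cite{Leray} and G\aa rding. That a positive conserved energy for a second-order system yields a symmetric hyperbolic first-order reduction is due to Gundlach and Mart\'in-Garc\'ia \cite{GM04,GM06}; Sections \ref{S:System} and \ref{S:Original} prove a quasilinear version of this principle. Abalos and Hilditch \cite{AH} observed that strongly hyperbolic second-order symbols factor into first-order matrix pencils, and \eqref{E:Split} below is an explicit differential splitting in the same spirit. The null Lagrangian in Section \ref{S:Shear} is the one familiar from div-curl estimates and Korn's inequality. What we add is the energy for the BDNK equations, together with a choice of first-order system for which propagation of the constraints is immediate.

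\section{Equations of motion and the main result}

We work on $\bR\times\bT^3$ with the Minkowski metric $g=\operatorname{diag}(-1,1,1,1)$ and coordinates $x^\alpha$, $x^0=t$. Greek indices and the index $I$ run from $0$ to $3$, the indices $i,j$ run from $1$ to $3$, and the summation convention is in force. The unknowns are the energy density $\varepsilon>0$ and the four-velocity $u$, a future-pointing unit vector field:
\begin{equation}\label{E:Unit}
u^\alpha u_\alpha=-1,\qquad u^0>0.
\end{equation}
With $\Pi_{\alpha\beta}=g_{\alpha\beta}+u_\alpha u_\beta$, the energy-momentum tensor is
\begin{equation}\label{E:Tensor}
\cT_{\alpha\beta}=(\varepsilon+A_1)u_\alpha u_\beta+(P+A_2)\Pi_{\alpha\beta}
-2\eta\sigma_{\alpha\beta}+u_\alpha Q_\beta+u_\beta Q_\alpha,
\end{equation}
where
\begin{gather*}
A_1=\chi_1\frac{u^\gamma\partial_\gamma\varepsilon}{\varepsilon+P}+\chi_2\,\partial_\gamma u^\gamma,
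\qquad
A_2=\chi_3\frac{u^\gamma\partial_\gamma\varepsilon}{\varepsilon+P}+\chi_4\,\partial_\gamma u^\gamma,\\
Q_\alpha=\lambda\Big(c_s^2\,\frac{\Pi_\alpha^\gamma\partial_\gamma\varepsilon}{\varepsilon+P}
+u^\gamma\partial_\gamma u_\alpha\Big),
\qquad
2\sigma_{\alpha\beta}=\Pi_\alpha^\gamma\partial_\gamma u_\beta+\Pi_\beta^\gamma\partial_\gamma u_\alpha
-\tfrac23\Pi_{\alpha\beta}\,\partial_\gamma u^\gamma .
\end{gather*}
The pressure $P$ and the coefficients $\eta,\lambda,\chi_1,\dots,\chi_4$ are given functions of $\varepsilon$, and $c_s^2=P'$. The fluid evolves by
\begin{equation}\label{E:Div}
\partial_\alpha\cT^{\alpha\beta}=0.
\end{equation}
We use the abbreviations
\begin{align*}
\kappa&=\chi_4-\tfrac43\eta,
\qquad\qquad
b=c_s^2\lambda\chi_2+\lambda\chi_3+\chi_2\chi_3-\chi_1\kappa,\\
\Delta_D&=9\lambda^2\chi_2^2c_s^4
+6\lambda c_s^2\big(\chi_1(4\eta-3\chi_4)(2\lambda+\chi_2)+3\chi_2\chi_3(\lambda+\chi_2)\big)\\
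&\quad+\big(\chi_1(4\eta-3\chi_4)+3\chi_3(\lambda+\chi_2)\big)^2 .
\end{align*}

\begin{theorem}\label{T:Main}
Let $P,\eta,\lambda,\chi_1,\chi_2,\chi_3,\chi_4:(0,\infty)\to(0,\infty)$ be smooth functions such that $c_s^2>0$ and
\begin{equation}\label{E:Hyp}
\Delta_D>0,\quad \lambda\ge\eta,\quad \kappa>0,\quad
2\lambda\chi_1\ge b,\quad \lambda\chi_1+c_s^2\lambda\kappa\ge b\ge0 .
\end{equation}
Let $r>7/2$, and consider data
\[
(\varepsilon_{(0)},u_{(0)})\in H^r(\bT^3,\bR\times\bR^3),\qquad
(\varepsilon_{(1)},u_{(1)})\in H^{r-1}(\bT^3,\bR\times\bR^3)
\]
with $\min\varepsilon_{(0)}>0$. Then for some $T>0$ there is exactly one solution
\begin{equation}\label{E:Class}
(\varepsilon,u)\in C^0([0,T],H^r)\cap C^1([0,T],H^{r-1})\cap C^2([0,T],H^{r-2})
\end{equation}
of \eqref{E:Unit} and \eqref{E:Div} on $[0,T]\times\bT^3$ such that, at $t=0$,
\[
\varepsilon=\varepsilon_{(0)},\qquad \partial_t\varepsilon=\varepsilon_{(1)},\qquad
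u^i=u^i_{(0)},\qquad \partial_tu^i=u^i_{(1)}.
\]
\end{theorem}

The five conditions \eqref{E:Hyp} are those of \cite[Theorem 2.1]{BDG}, in the same order. That theorem is the case of analytic coefficients and $r>9/2$; the slightly wider statement costs nothing here.

The proof goes as follows. In the rest frame of the fluid (Section \ref{S:Principal}), the principal part of \eqref{E:Div} can be written as a combination of the equations of acoustics and Maxwell's equations. This can be done in two ways, and each way gives a nonnegative energy. The sum of the two energies controls every first derivative except the shear, which we recover from an identically conserved current (Section \ref{S:Energy}). The matrices in the resulting energy identity are the coefficients of a symmetric hyperbolic system for the fluid variables and their gradient (Section \ref{S:System}). The same identity shows that solutions of this system solve \eqref{E:Div} (Section \ref{S:Original}). The hypotheses of Theorem \ref{T:Main} are assumed from now on.

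\section{The principal part}\label{S:Principal}

We solve \eqref{E:Unit} by setting $u^0=(1+u^iu^i)^{1/2}$, and take as unknown
\[
U=(\varepsilon,u^1,u^2,u^3)\in\cO:=(0,\infty)\times\bR^3 .
\]
We write $\partial U=(\partial_0U,\dots,\partial_3U)\in\bR^{16}$. A centered dot denotes the Euclidean inner product. The Lorentz boost with four-velocity $u$ gives a $g$-orthonormal frame $e_I$, smooth in $U$:
\[
e_0=u,\qquad e_j^0=u^j,\qquad e_j^i=\delta^i_j+\frac{u^iu^j}{1+u^0}.
\]
Let $E=E(U)$ be the symmetric positive definite $4\times4$ matrix
\[
E=\begin{bmatrix}\varepsilon+P&0\\0&(e^i_j)\end{bmatrix}.
\]
Expand $\partial_\alpha\cT^{\alpha\beta}=\cE^Ie_I^\beta$. Then \eqref{E:Div} holds if and only if
\begin{equation}\label{E:Normalized}
E\,\Big(\frac{\kappa}{c_s^2\lambda}\cE^0,\ \cE^1,\ \cE^2,\ \cE^3\Big)=0,
\end{equation}
where tuples are read as column vectors. The tensor \eqref{E:Tensor} is affine in the first derivatives, say $\cT^{\alpha\beta}=\cT_0^{\alpha\beta}(U)+\cV^{\alpha\beta\gamma}(U)\cdot\partial_\gamma U$. Hence \eqref{E:Normalized} has the form
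\begin{equation}\label{E:Second}
B^{\alpha\beta}(U)\,\partial_\alpha\partial_\beta U=F(U,\partial U),
\end{equation}
whose left side collects the terms coming from $\cV^{\alpha\beta\gamma}(U)\cdot\partial_\alpha\partial_\gamma U$. The $4\times4$ matrices $B^{\alpha\beta}$ are smooth on $\cO$, and $F$ is smooth on $\cO\times\bR^{16}$. We need no other information about $F$.

To describe $B^{\alpha\beta}$, \emph{fix a state $U\in\cO$}, so that all coefficients are constants. Introduce inertial coordinates $y^I$ on $\bR^4$ by $x=y^Ie_I$. An overdot stands for $\partial/\partial y^0$, and $\nabla$, $\dv$, $\curl$, $\Delta$ refer to $(y^1,y^2,y^3)$.

\begin{proposition}\label{P:Principal}
Let $W:\bR^4\to\bR^4$ be smooth, and write $W=E(\theta,v)$, with $\theta$ scalar and $v$ valued in $\bR^3$. Then
\[
B^{\alpha\beta}\partial_\alpha\partial_\beta W=E\,\Big(\frac{\kappa}{c_s^2\lambda}L_0,\ \vec L\Big),
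\]
where
\begin{equation}\label{E:L}
\begin{aligned}
L_0&=\chi_1\ddot\theta+(\chi_2+\lambda)\dv\dot v+c_s^2\lambda\Delta\theta,\\
\vec L&=\lambda\ddot v+(\chi_3+c_s^2\lambda)\nabla\dot\theta+\kappa\nabla\dv v+\eta\curl\curl v .
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
We must show that $(L_0,\vec L)$ are the $y$-components of the divergence of the tensor $\tau^{\alpha\beta}=\cV^{\alpha\beta\gamma}\cdot\partial_\gamma W$. This tensor is obtained from the derivative terms of \eqref{E:Tensor} on replacing $\partial_\gamma\varepsilon$ by $(\varepsilon+P)\partial_\gamma\theta$ and $\partial_\gamma u^i$ by $e^i_j\partial_\gamma v^j$. Since $e_j$ is orthogonal to $u$, the derivative $\partial_\gamma u^0=u^i\partial_\gamma u^i/u^0$ is then replaced by $e^0_j\partial_\gamma v^j$. In the $y$-coordinates, therefore, $u=(1,0,0,0)$, and the derivatives of $u$ are replaced by those of $(0,v)$. In these coordinates,
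\begin{gather*}
\tau^{00}=\chi_1\dot\theta+\chi_2\dv v,\qquad
\tau^{0i}=\tau^{i0}=\lambda(c_s^2\nabla_i\theta+\dot v^i),\\
\tau^{ij}=(\chi_3\dot\theta+\chi_4\dv v)\delta^{ij}
-\eta\big(\nabla_iv^j+\nabla_jv^i-\tfrac23\delta^{ij}\dv v\big).
\end{gather*}
Taking the divergence and using $\Delta v=\nabla\dv v-\curl\curl v$ gives \eqref{E:L}.
\end{proof}

\section{An energy identity}\label{S:Energy}

This section proves the following proposition, which is the heart of the argument.

\begin{proposition}\label{P:Energy}
There are symmetric $4\times4$ matrices $m^\alpha(U)$ and symmetric $16\times16$ matrices $S^\alpha(U)$, smooth on $\cO$, such that $m^0$ and $S^0$ are positive definite and
\begin{equation}\label{E:Energy}
(m^\gamma\partial_\gamma W)\cdot(B^{\alpha\beta}\partial_\alpha\partial_\beta W)
=\tfrac12\,\partial_\alpha\big(\partial W\cdot S^\alpha\partial W\big)
\end{equation}
for every fixed $U\in\cO$ and every smooth $W:\bR^4\to\bR^4$.
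\end{proposition}

We keep the notation of Proposition \ref{P:Principal}. Positivity has to be checked with respect to $dt=n_I\,dy^I$, where $n_I=e_I^0$. Thus $n=(n_0,\vec n)=(u^0,u^1,u^2,u^3)$, and
\begin{equation}\label{E:n}
n_0-|\vec n|=\frac1{n_0+|\vec n|}\ge\frac1{2n_0}>0.
\end{equation}

\subsection{Two splittings}
Consider the quadratic polynomial
\begin{equation}\label{E:f}
\begin{aligned}
f(z)&=(\chi_1z+c_s^2\lambda)(\lambda z+\kappa)-(\chi_2+\lambda)(\chi_3+c_s^2\lambda)z\\
&=\lambda\chi_1z^2-bz+c_s^2\lambda\kappa .
\end{aligned}
\end{equation}
With $h=\chi_3(\lambda+\chi_2)-\chi_1\kappa=b-c_s^2\lambda\chi_2$, we have
\[
\tfrac19\Delta_D=c_s^4\lambda^2\chi_2^2+2c_s^2\lambda(\chi_2h-2\lambda\chi_1\kappa)+h^2
=b^2-4c_s^2\lambda^2\chi_1\kappa,
\]
which is the discriminant of $f$. So $f$ has two distinct real roots $\beta_-<\beta_+$, and they are smooth functions of $\varepsilon$. By \eqref{E:Hyp}, their product is positive, their mean $b/(2\lambda\chi_1)$ lies in $[0,1]$, and $f(1)\ge0$. Therefore
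\begin{equation}\label{E:Roots}
0<\beta_-<\beta_+\le1,\qquad \beta_+\beta_-=\frac{c_s^2\kappa}{\chi_1}.
\end{equation}
Define the positive numbers
\[
p_\pm=\frac{\lambda\beta_\pm+\kappa}{\chi_3+c_s^2\lambda},\qquad
q_\pm=\frac{\chi_1\beta_\pm+c_s^2\lambda}{\chi_2+\lambda},
\]
and note that $p_+\ne p_-$ and $q_+\ne q_-$. The equation $f(\beta_\pm)=0$ says that $p_\pm q_\pm=\beta_\pm$. Consequently,
\[
\chi_1p_\pm+\frac{c_s^2\lambda}{q_\pm}=\chi_2+\lambda,\qquad
\lambda q_\pm+\frac{\kappa}{p_\pm}=\chi_3+c_s^2\lambda .
\]
Comparing with \eqref{E:L}, we see that for either sign the quantities
\[
\phi_\pm=\dot\theta+p_\pm\dv v,\qquad Z_\pm=\dot v+q_\pm\nabla\theta,\qquad \omega=\curl v
\]
satisfy
\begin{equation}\label{E:Split}
\begin{aligned}
\chi_1\dot\phi_\pm+\frac{c_s^2\lambda}{q_\pm}\dv Z_\pm&=L_0,\\
\lambda\dot Z_\pm+\frac{\kappa}{p_\pm}\nabla\phi_\pm+\eta\curl\omega&=\vec L,\\
\dot\omega-\curl Z_\pm&=0 .
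\end{aligned}
\end{equation}
Here $(\phi_\pm,Z_\pm)$ are coupled as in acoustics, and $(Z_\pm,\omega)$ as in Maxwell's equations.

\subsection{The two energies}
Multiply the three equations \eqref{E:Split} by $\frac{\kappa q_\pm}{c_s^2\lambda p_\pm}\phi_\pm$, $Z_\pm$, and $\eta\omega$, respectively, and add. Since $\dv(\omega\times Z)=Z\cdot\curl\omega-\omega\cdot\curl Z$, the result is
\begin{equation}\label{E:Jpm}
\Big(\frac{q_\pm}{p_\pm}\phi_\pm,\ Z_\pm\Big)\cdot\Big(\frac{\kappa}{c_s^2\lambda}L_0,\ \vec L\Big)
=\dot J_\pm^0+\dv\vec J_\pm,
\end{equation}
where, with $\psi_\pm=\kappa\phi_\pm/p_\pm$,
\[
J_\pm^0=\frac12\Big(\frac{\psi_\pm^2}{\lambda\beta_\mp}+\lambda|Z_\pm|^2+\eta|\omega|^2\Big),
\qquad
\vec J_\pm=\psi_\pm Z_\pm+\eta\,\omega\times Z_\pm .
\]
For the coefficient of $\psi_\pm^2$ we used $\chi_1p_\pm q_\pm/(c_s^2\lambda\kappa)=1/(\lambda\beta_\mp)$, which follows from \eqref{E:Roots}. The two terms of $\vec J_\pm$ are orthogonal. As $\beta_\mp\le1$ and $\eta\le\lambda$, we obtain
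\begin{equation}\label{E:Dominant}
|\vec J_\pm|\le|Z_\pm|\big(\psi_\pm^2+\eta^2|\omega|^2\big)^{1/2}
\le\frac\lambda2|Z_\pm|^2+\frac{\psi_\pm^2+\eta^2|\omega|^2}{2\lambda}\le J_\pm^0 .
\end{equation}

The multiplier in \eqref{E:Jpm} is itself a symmetric hyperbolic operator applied to $(\theta,v)$. Indeed,
\[
\Big(\frac{q_\pm}{p_\pm}\phi_\pm,\ Z_\pm\Big)
=\Big(\frac{q_\pm}{p_\pm}\dot\theta+q_\pm\dv v,\ \dot v+q_\pm\nabla\theta\Big)
=:M_\pm^I\frac{\partial}{\partial y^I}(\theta,v)
\]
with symmetric matrices $M^I_\pm$, and
\begin{equation}\label{E:Mpos}
n_IM_\pm^I=\begin{bmatrix}n_0q_\pm/p_\pm&q_\pm\vec n^{\top}\\ q_\pm\vec n&n_0\operatorname{Id}_3\end{bmatrix}
\quad\text{is positive definite,}
\end{equation}
because $n_0>0$ and $p_\pm q_\pm|\vec n|^2\le|\vec n|^2<n_0^2$.

Now let $J=J_++J_-$. The density $J^0$ is a quadratic form $\xi\cdot H(\varepsilon)\xi$, with $H$ symmetric and smooth, in the variables
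\[
\xi=(\dot\theta,\ \dv v,\ \dot v,\ \nabla\theta,\ \omega)\in\bR^{11}.
\]
It vanishes only if $\phi_\pm$, $Z_\pm$, and $\omega$ all vanish. Since $p_+\ne p_-$ and $q_+\ne q_-$, this forces $\xi=0$. So $H$ is positive definite, and $J^0\ge\mu|\xi|^2$ with the smooth positive function $\mu=1/\tr(H^{-1})$. By \eqref{E:Dominant} and \eqref{E:n},
\begin{equation}\label{E:Jlower}
n_IJ^I\ge(n_0-|\vec n|)J^0\ge\frac{\mu}{2n_0}|\xi|^2 .
\end{equation}

\subsection{Control of the shear}\label{S:Shear}
To control all of $\nabla v$, we use the current
\[
N^0=\nabla_iv^j\,\nabla_jv^i-(\dv v)^2,\qquad
\vec N=2(\dv v)\,\dot v-2(\dot v\cdot\nabla)v .
\]
It is conserved for every $v$, since
\begin{equation}\label{E:Null}
\dot N^0=2\nabla_i\dot v^j\,\nabla_jv^i-2(\dv v)(\dv\dot v)=-\dv\vec N .
\end{equation}
Moreover,
\[
N^0=|\nabla v|^2-|\omega|^2-(\dv v)^2,\qquad
|\vec N|\le3|\dot v|^2+(\dv v)^2+\tfrac12|\nabla v|^2,
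\]
so that
\[
n_IN^I\ge n_0\big(N^0-|\vec N|\big)\ge n_0\big(\tfrac12|\nabla v|^2-3|\xi|^2\big).
\]
Set $\nu=\mu/(12n_0^2)$, a smooth function of $U$. Together with \eqref{E:Jlower}, this gives
\begin{equation}\label{E:Coercive}
n_I(J^I+\nu N^I)\ge\frac{\mu}{24n_0}\big(6|\xi|^2+|\nabla v|^2\big).
\end{equation}
The right side is positive definite in the sixteen first derivatives of $(\theta,v)$.

\begin{proof}[Proof of Proposition \ref{P:Energy}]
We have $(\theta,v)=E^{-1}W$ and $\partial/\partial y^I=e_I^\alpha\partial_\alpha$. So the first $y$-derivatives of $(\theta,v)$ are obtained from $\partial W$ by an invertible linear map, smooth in $U$. Define the symmetric matrices $m^\alpha$ and $S^\alpha$ by
\[
m^\alpha=e_I^\alpha\,E^{-1}(M_+^I+M_-^I)E^{-1},\qquad
\tfrac12\,\partial W\cdot S^\alpha\partial W=e_I^\alpha\,(J^I+\nu N^I).
\]
They are smooth on $\cO$. Since $e_I^0=n_I$, the matrices $m^0$ and $S^0$ are positive definite by \eqref{E:Mpos} and \eqref{E:Coercive}. By Proposition \ref{P:Principal} and the symmetry of $E$, the left side of \eqref{E:Energy} is the sum over both signs of the left side of \eqref{E:Jpm}. By \eqref{E:Null}, the same is true of the right sides.
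\end{proof}

\begin{remark}
The squared propagation speeds in the rest frame are $\beta_\pm$ and $\eta/\lambda$. The hypotheses allow $\eta/\lambda$ to cross $\beta_\pm$ as $\varepsilon$ varies, because $\eta$ can be moved through $(0,\lambda]$ with $\kappa$ held fixed. Such crossings need attention when a symmetrizer is built from spectral projections. They play no role above.
\end{remark}

\section{A symmetric hyperbolic system}\label{S:System}

For $X=(X_0,\dots,X_3)\in(\bR^4)^4=\bR^{16}$, write $mX=m^\alpha X_\alpha$. Thus $m$ is a $4\times16$ matrix, and its transpose $m^\top$ is injective because $m^0$ is invertible. Identity \eqref{E:Energy} reads
\[
\partial W\cdot\big(S^\alpha\partial_\alpha(\partial W)-m^\top B^{\alpha\beta}\partial_\alpha\partial_\beta W\big)=0 .
\]
The bracket contains only second derivatives of $W$, and at a given point the first derivatives can be chosen independently of these. Hence
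\begin{equation}\label{E:Key}
S^\alpha(U)\,\partial_\alpha(\partial W)=m(U)^\top B^{\alpha\beta}(U)\,\partial_\alpha\partial_\beta W .
\end{equation}
This is an algebraic identity, valid for each $U\in\cO$ and each symmetric array $\partial_\alpha\partial_\beta W$, and no coefficient in it is differentiated. \emph{It therefore also holds when $U$ depends on $x$}, almost everywhere, for any $W$ with second derivatives in $L^2$.

We now treat $U$ and $X$ as independent unknowns and consider the system
\begin{subequations}\label{E:First}
\begin{align}
m^\alpha(U)\,\partial_\alpha U&=m(U)X,\label{E:FirstU}\\
S^\alpha(U)\,\partial_\alpha X&=m(U)^\top F(U,X).\label{E:FirstX}
\end{align}
\end{subequations}
By \eqref{E:Key}, if $U$ is a $C^2$ solution of \eqref{E:Second}, then $(U,\partial U)$ solves \eqref{E:First}. The coefficient matrices $\cA^\alpha=\operatorname{diag}(m^\alpha,S^\alpha)$ are symmetric, and $\cA^0$ is positive definite. So the following classical theorem applies, with $\Psi=(U,X)$ and $\Omega=\cO\times\bR^{16}$. See \cite{Kato} and \cite[Chapter 2]{Majda}, and, for real $s$ on the torus, \cite[\S\S5.1--5.2]{Taylor}.

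\begin{theorem}\label{T:Classical}
Let $\Omega\subset\bR^d$ be open.\footnote{The case of a general $\Omega$ follows from the case $\Omega=\bR^d$. Take $\zeta\in C_c^\infty(\Omega,[0,1])$ equal to $1$ near the compact set of values in question, and replace $\cA^0,\cA^i,\cR$ by $\zeta\cA^0+(1-\zeta)\operatorname{Id}$, $\zeta\cA^i$, $\zeta\cR$.}
Let $\cA^\alpha$ be smooth maps from $\Omega$ to the symmetric $d\times d$ matrices, with $\cA^0$ positive definite, and let $\cR:\Omega\to\bR^d$ be smooth. Let $s>5/2$, and let $\Psi_0\in H^s(\bT^3,\bR^d)$ take values in $\Omega$. Then, for some $T>0$, the problem
\[
\cA^\alpha(\Psi)\partial_\alpha\Psi=\cR(\Psi),\qquad \Psi|_{t=0}=\Psi_0,
\]
has an $\Omega$-valued solution $\Psi\in C^0([0,T],H^s)\cap C^1([0,T],H^{s-1})$. Any two such solutions agree on their common interval of existence.
\end{theorem}

\section{Return to the original system}\label{S:Original}

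\subsection{Propagation of the constraint}
It remains to show that $X$ stays equal to $\partial U$. This is the reason for using the multiplier $m^\alpha\partial_\alpha$, rather than $\partial_t$, in \eqref{E:FirstU}.

\begin{proposition}\label{P:Constraint}
Let $s>5/2$, and let $(U,X)\in C^0([0,T],H^s)\cap C^1([0,T],H^{s-1})$ solve \eqref{E:First}. If $X_i=\partial_iU$ at $t=0$ for $i=1,2,3$, then $X=\partial U$ on $[0,T]\times\bT^3$, and $U$ solves \eqref{E:Second}.
\end{proposition}

\begin{proof}
Put $Y=X-\partial U$. Equation \eqref{E:FirstU} says that
\begin{equation}\label{E:mY}
mY=0,\qquad\text{that is,}\qquad Y_0=-(m^0)^{-1}m^iY_i .
\end{equation}
In particular, $Y=0$ at $t=0$. By Sobolev embedding, $U\in C^1([0,T]\times\bT^3)$, and so the coefficients $m^\alpha(U)$ and $S^\alpha(U)$ are $C^1$. Each $Y_i$ belongs to $C^0([0,T],H^1)\cap C^1([0,T],L^2)$, and by \eqref{E:mY} so does $Y_0$. Hence all second derivatives of $U$ are in $L^2$, and the computations below are justified.

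Subtract \eqref{E:Key}, with $W=U$, from \eqref{E:FirstX}:
\begin{equation}\label{E:Y}
S^\alpha\partial_\alpha Y=m^\top G,\qquad G:=F(U,X)-B^{\alpha\beta}(U)\,\partial_\alpha\partial_\beta U .
\end{equation}
Then $Y\cdot S^\alpha\partial_\alpha Y=(mY)\cdot G=0$ by \eqref{E:mY}. Since the $S^\alpha$ are symmetric, integration over $\bT^3$ gives
\[
\frac{d}{dt}\int_{\bT^3}Y\cdot S^0Y
=\int_{\bT^3}Y\cdot\partial_\alpha\big(S^\alpha(U)\big)Y
\le K\int_{\bT^3}Y\cdot S^0Y
\]
for some constant $K$. Here we used that $\partial U$ is bounded and that $S^0$ is uniformly positive definite on the compact range of $U$. Gr\"onwall's inequality yields $Y=0$. Now \eqref{E:Y} gives $m^\top G=0$, so $G=0$, and this is \eqref{E:Second}.
\end{proof}

\subsection{Proof of Theorem \ref{T:Main}}
Let $s=r-1>5/2$, $U_{(0)}=(\varepsilon_{(0)},u_{(0)})$, and $U_{(1)}=(\varepsilon_{(1)},u_{(1)})$. Prescribe for \eqref{E:First} the data
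\begin{equation}\label{E:Data}
U=U_{(0)},\qquad X_0=U_{(1)},\qquad X_i=\partial_iU_{(0)}\qquad\text{at }t=0 .
\end{equation}
They belong to $H^s$ and take values in $\cO\times\bR^{16}$. Theorem \ref{T:Classical} provides a solution
\[
(U,X)\in C^0([0,T],H^{r-1})\cap C^1([0,T],H^{r-2}).
\]
By Proposition \ref{P:Constraint}, $\partial U=X$ and $U$ solves \eqref{E:Second}. The equality $\partial U=X$ shows that $U$ has the regularity \eqref{E:Class} and that $\partial_tU=U_{(1)}$ at $t=0$. The component $u^0$ is a smooth function of $U$. It has the same regularity, by the chain rule and the fact that $H^k(\bT^3)$ is an algebra stable under smooth maps for $k>3/2$. Thus $(\varepsilon,u)$ satisfies \eqref{E:Unit}, \eqref{E:Div}, \eqref{E:Class}, and the initial conditions.

Conversely, any solution with these properties is $C^2$ and gives a solution $(U,\partial U)$ of \eqref{E:First} in $C^0([0,T],H^s)\cap C^1([0,T],H^{s-1})$ with the data \eqref{E:Data}. By the uniqueness statement of Theorem \ref{T:Classical}, it is the one just constructed. \qed

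\end{document}
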